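\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\hE}{\widehat E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Prony varieties at large noise]{Prony varieties and the error set for arbitrary nodes and large noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spike-train $F$ with $d$ nodes is to be recovered from its first $2d$ moments, each known up to an error $\e$. Akinshin, Goldman and Yomdin showed that if the nodes form one regular cluster of size $h$, and $\e\lesssim h^{2d-1}$, then all the signals consistent with the data lie within $O(\e h^{-q})$ of the Prony variety $S_q(F)$, on which the moments of orders $0,\ldots,q$ are constant.

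We extend this theorem to arbitrary nodes and to the whole range of noise in which such a bound is small. The number $h^q$ is replaced by an explicit quantity $\omega_q(F)$. For every configuration of nodes, and all amplitudes outside a set of relative measure $\lambda$, the entire error set lies within $C\e/(\lambda\omega_q)$ of $S_q(F)$ whenever $\e\le c\lambda\omega_q$. The constants depend only on $d$, and the dependence on $\e$, $\omega_q$ and $\lambda$ is optimal.

There are no exceptional amplitudes for small noise, nor for separated regular clusters of constant sign. In general exceptions exist: for $d\ge3$, no bound valid for all regular clusters extends beyond $\e\sim h^{2d-1}$.
\end{abstract}

\maketitle

\section{Introduction}

When the nodes of a spike-train nearly collide, small errors in its moments cause large errors in its reconstruction. It was shown in \cite{AGY} that the wrong reconstructions concentrate along a chain of algebraic varieties, the Prony varieties. This was proved for a single regular cluster of nodes, and for noise so small that all the reconstructions stay near the true signal.

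For larger noise the reconstructed nodes may collide or run far away, and the signal itself can no longer be recovered. We study how accurately the Prony varieties describe the possible reconstructions in this regime, with no assumption on the mutual position of the nodes.

\subsection{Setting of the problem}

Fix $d\ge2$ and put $\hP=(\R\setminus\{0\})^d\times\R^d$. A point $F=(a,x)\in\hP$ represents the signal
$$F(t)=\sum_{j=1}^d a_j\delta(t-x_j),$$
with amplitudes $a_j$, nodes $x_j$ and moments $m_k(F)=\sum_j a_jx_j^k$. Let $\cP\subset\hP$ consist of the signals with $x_1<\ldots<x_d$. The Prony mapping is $PM(F)=(m_0(F),\ldots,m_{2d-1}(F))$. Vectors are measured in the maximum norm.

\begin{definition}
The error set of $F\in\cP$ is
$$E_\e(F)=\{F'\in\cP:\ \|PM(F')-PM(F)\|\le\e\}.$$
The same inequality defines the larger set $\hE_\e(F)\subset\hP$.
\end{definition}

\begin{definition}
For $\mu\in\R^{2d}$ and $0\le q\le 2d-1$, the Prony variety $S_q(\mu)$ consists of all $F'\in\hP$ with $m_k(F')=\mu_k$ for $k=0,\ldots,q$. We write $S_q(F)=S_q(PM(F))$.
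\end{definition}

The true signal $F\in\cP$ is assumed to have its nodes in $[-1,1]$. No bound is imposed on the nodes or the amplitudes of the reconstructions $F'$. Put $h=(x_d-x_1)/2$ and $\kappa=(x_1+x_d)/2$. As in \cite{AGY}, we call $F$ an \emph{$(h,\kappa,\eta,m,M)$-regular cluster} if $m\le|a_j|\le M$ and $x_{j+1}-x_j\ge\eta h$ for all $j$.

Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line.

\subsection{Normalization}\label{sec:norm}

In \cite{AGY} distances are measured in the maximum norm of the \emph{model space}, that is, after the substitution $t\mapsto(t-\kappa)/h$. A general configuration has many scales, so we let the unit of length vary. For $z\in\mathbb C$ let $r_0(z)$ be the second smallest of the numbers $|z-x_1|,\ldots,|z-x_d|$, and put
$$r=\min(r_0,2h),\qquad \Psi(t)=\int_\kappa^t\frac{du}{r(u)}.$$
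The functions $r_0$ and $r$ are positive and $1$-Lipschitz, and
$$r(x_j)=r_0(x_j)=s_j:=\min_{i\ne j}|x_i-x_j|.$$
For $H=(b,y)$ and $H'=(b',y')$ in $\hP$ define
$$D(H,H')=\max_j\,\max\big(|\log(b'_j/b_j)|,\ |\Psi(y'_j)-\Psi(y_j)|\big),$$
with $D=\infty$ if some $b_jb'_j<0$. The quantity we study is
$$\Delta_q(F,\e)=\sup_{F'\in E_\e(F)}\ \inf_{F''\in S_q(F)}D(F',F'').$$

If $D(H,H')\le1$, then
\begin{equation}\label{eq:model}
|b'_j-b_j|\le2|b_j|\,D(H,H'),\qquad |y'_j-y_j|/h\le2D(H,H').
\end{equation}
So an upper bound in $D$ gives one in the model norm wherever the amplitudes are bounded. For a regular cluster $\eta h/2\le r\le2h$, and near $F$ the two metrics are equivalent.

The following numbers will replace the powers $h^q$.

\begin{definition}
Put $\rho_{ij}=|x_i-x_j|$ for $i\ne j$, and $\rho_{jj}=s_j$. For $n\in\{0,1,2\}^d$ let $|n|=\sum n_i$ and $W_j(n)=|a_j|\prod_i\rho_{ij}^{n_i}$. For $0\le q\le2d-1$ define
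$$\omega_q=\omega_q(F)=\min_{|n|=q}\ \max_{j:\,n_j\le1}W_j(n).$$
\end{definition}

Increasing one entry of an optimal $n$ shows that
\begin{equation}\label{eq:mono}
\omega_{q+1}\le2h\,\omega_q .
\end{equation}
For a regular cluster $\omega_q\asymp h^q$. More generally, let $F$ consist of regular clusters with $d_s$ nodes and sizes $h_s$, at mutual distances of order one, where $h_s=1$ for a single node. If $x_j$ belongs to the $s$-th cluster, then $W_j(n)\asymp h_s^{k}$, where $k$ is the sum of the $n_i$ over this cluster. Hence $\omega_q$ is comparable to the $(q+1)$-th largest entry of the list
\begin{equation}\label{eq:list}
\big(h_s^k:\ 0\le k\le2d_s-1,\ s=1,2,\ldots\big).
\end{equation}
In these two examples the implied constants also depend on the regularity and separation parameters.

\subsection{Sketch of the main results}

\begin{enumerate}[leftmargin=*]
\item \emph{For every $F$ and every $\e$ we have $\Delta_q\ge c\min(1,\e/\omega_q)$. For $\e\le c\,\omega_{2d-1}$ we have $\Delta_q\asymp\e/\omega_q$} (Theorem \ref{thm:local}). In particular, $S_q(F)$ can approximate the error set well only when $\e\ll\omega_q$.

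\item \emph{For every configuration of nodes, and all amplitudes outside a set of relative measure $\lambda$,}
$$c\,\frac{\e}{\omega_q}\le\Delta_q(F,\e)\le\frac{C}{\lambda}\,\frac{\e}{\omega_q}\qquad\text{\emph{for all }}\e\le c\lambda\omega_q .$$
This is our main result (Theorem \ref{thm:main}). For a regular cluster it replaces the range $\e\lesssim h^{2d-1}$ by $\e\lesssim h^q$. The upper bound also holds for the variety $S_q(\mu)$ computed from noisy moments $\mu$.

\item \emph{For separated regular clusters of arbitrary sizes, each with amplitudes of one sign, there are no exceptions} (Theorem \ref{thm:pos}).

\item \emph{The upper bound in the whole range is false without an exceptional set} (Theorem \ref{thm:ex}). For $d\ge3$ and every $q\le2d-2$, it fails for regular clusters of mixed signs already at $\e\sim h^{2d-1}$. It also fails for positive signals with nested clusters.
\end{enumerate}

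\begin{remark}
Our constants are not explicit. We also do not determine $\Delta_q(F,\e)$ for each exceptional signal in the range $\omega_{2d-1}\ll\e\ll\omega_q$.
\end{remark}

\subsection{Organization of the text}

Section \ref{sec:related} compares the results with earlier work. Section \ref{sec:inv} treats the inversion of the first $q+1$ components of the Prony mapping. The error set is studied near $F$ in Section \ref{sec:local}, and globally in Section \ref{sec:global}. Section \ref{sec:ex} contains the counterexamples. Two auxiliary lemmas are proved in the Appendix.

\section{Related work and discussion}\label{sec:related}

\subsection{Small noise}

Our starting point is \cite[Theorems 5.1 and 5.2]{AGY}. For a regular cluster and $\e\lesssim h^{2d-1}$, these theorems place the error set within $O(\e h^{-q})$ of the part of $S_q(F)$ on which all the moments are $O(\e)$-close to those of $F$. Up to the values of the constants, this is a special case of statement 3 of Theorem \ref{thm:local}.

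Later work concerns mostly the errors in the individual nodes and amplitudes. Sharp rates were obtained in \cite{BGY} for one cluster together with isolated nodes. They were extended in \cite{KDB} to several clusters of a common size. Both papers assume that the noise is below the level at which the largest cluster ceases to be resolved. A list of the same kind as \eqref{eq:list} describes the singular values of clustered Vandermonde matrices \cite{BDGY}.

A description of the error set for several clusters was proposed, without proofs, in \cite[Section 2.3]{AGY}. It uses products of the Prony varieties of the clusters. We use the ordinary varieties $S_q$, which are defined by the measurements alone.

\subsection{Large noise}

The range $\e\gg h^{2d-1}$ is left aside in \cite{AGY}. The part of the error set inside a fixed small ball of the model space is estimated for all $\e$ in \cite[Theorem 3.4]{BGSY}. The global structure of the Prony varieties, including collisions of nodes and their escape to infinity, is studied in \cite{GSY}.

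It is stated in \cite[Theorem 3.2]{BGSY} that for a fixed model signal, $\e\sim h^{q+1}$ and $h\to0$, the normalized error set converges to a part of $S_q$. The accuracy of this global approximation is posed there as an open question. Corollary \ref{cor:model} shows that in the metric $D$ it is of order $h$, for all positive model signals and for almost all others. By Theorem \ref{thm:ex}, for some model signals there is no convergence in the Hausdorff distance.

\subsection{Methods}

We move between the fibers of the moment mapping by integrating a vector field in a complete metric. This is a standard technique; see \cite{Rab}. The main difficulty is to bound the differential from below on the whole error set, which need not be compact. For this we prove an estimate of Sard type, Proposition \ref{prop:sard}. Its idea comes from the quantitative Sard theorem of Yomdin \cite{Yom} and from the theorem of Kurdyka, Orro and Simon on asymptotic critical values \cite{KOS}, although neither result is used directly. The choice of interpolation points in Proposition \ref{prop:jac} is the classical one of Fekete.

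\section{Prony mapping and its partial inversion}\label{sec:inv}

\subsection{The differential near the signal}

Let $V$ be the space of real polynomials of degree at most $2d-1$. For a polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients, and let $P_{>q}$ be the sum of its terms of degree greater than $q$. For $H=(b,y)$ and a function $f$, put $\ip Hf=\sum_jb_jf(y_j)$.

In the coordinates $(\log|b_j|,\Psi(y_j))$, each component of $(\hP,D)$ is $\R^{2d}$ with the maximum norm, and $PM$ is of class $C^1$. The differential of $H\mapsto\ip HP$ has the norm
$$N_H(P)=\sum_j|b_j|\big(|P(y_j)|+r(y_j)|P'(y_j)|\big).$$

Let $\cB=\{H:D(F,H)\le1/5\}$. Since $r(t)\le s_j+|t-x_j|$ and $e^{1/5}-1<1/4$, each $H\in\cB$ satisfies
\begin{equation}\label{eq:ball}
|y_j-x_j|\le s_j/4,\qquad j=1,\ldots,d.
\end{equation}
Hence $\cB\subset\cP$. Moreover, $|b_j|$, $|y_i-y_j|$ and $r(y_j)$ are within a factor $2$ of $|a_j|$, $|x_i-x_j|$ and $s_j$, respectively.

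\begin{proposition}\label{prop:jac}
There is $C_0=C_0(d)\ge1$ such that for all $H\in\cB$, all $q$, and all real or complex polynomials $P$ of degree at most $2d-1$,
$$\|P\|\le C_0\Big(\frac{N_H(P)}{\omega_q}+\|P_{>q}\|\Big).$$
\end{proposition}

\begin{proof}
By the preceding remarks it suffices to treat $H=F$, allowing the nodes to lie in $[-3/2,3/2]$. Write $N=N_F$ and $Q^n=\prod_i(t-x_i)^{n_i}$.

The $j$-th term of $N(Q^n)$ vanishes if $n_j=2$, equals $W_j(n)$ if $n_j=1$, and is at most $(1+|n|)W_j(n)$ if $n_j=0$. So for each $k\le2d-1$ there is a monic polynomial $Q_k$ of degree $k$ with
\begin{equation}\label{eq:Qk}
\|Q_k\|\le C,\qquad N(Q_k)\le C\omega_k .
\end{equation}

Next we show that if $\deg P\le k$, then the coefficient $p_k$ of $t^k$ satisfies
\begin{equation}\label{eq:lead}
|p_k|\le CN(P)/\omega_k .
\end{equation}
Among all $n\in\{0,1,2\}^d$ with $|n|=k+1$, choose one maximizing
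$$U(n)=\prod_j|a_j|^{n_j}s_j^{n_j(n_j-1)/2}\prod_{i<j}\rho_{ij}^{n_in_j}.$$
Let $n_j\ge1$ and $n'=n-e_j$, where $e_j$ is the $j$-th unit vector. For each $l$ with $n'_l\le1$,
$$W_l(n')=\frac{U(n'+e_l)}{U(n')}\le\frac{U(n)}{U(n')}=W_j(n').$$
Therefore $W_j(n-e_j)\ge\omega_k$. Now $p_k$ is the sum of the residues of $P/Q^n$. Whether the pole $x_j$ is simple or double, its residue has modulus at most
$$\frac{|a_j|\big(2d|P(x_j)|+s_j|P'(x_j)|\big)}{W_j(n-e_j)}.$$
This proves \eqref{eq:lead}.

Finally, write an arbitrary $P$ as $\sum_kc_kQ_k$, and put $P_l=\sum_{k\le l}c_kQ_k$. Since the $Q_k$ are monic with bounded coefficients, $|c_k|\le C\|P_{>q}\|$ for $k>q$. By \eqref{eq:mono} and \eqref{eq:Qk},
$$N(P_q)\le N(P)+C\omega_q\|P_{>q}\|.$$
By \eqref{eq:lead}, $|c_l|\le CN(P_l)/\omega_l$, and then $N(P_{l-1})\le CN(P_l)$ by \eqref{eq:Qk}. Descending from $l=q$ and using \eqref{eq:mono}, we get $|c_l|\le CN(P_q)/\omega_q$ for all $l\le q$.
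\end{proof}

\subsection{Correcting the first moments}

The next proposition applies anywhere in $\hP$.

\begin{proposition}\label{prop:lift}
Let $H_0\in\hP$, $\e,\alpha>0$, $\beta\ge1$, and
$$\mathcal K=\{H:\ D(H_0,H)\le2\alpha\e,\ \ \|PM(H)-PM(H_0)\|\le2\beta\e\}.$$
Assume that
\begin{equation}\label{eq:lift}
\|P\|\le\alpha N_H(P)+\beta\|P_{>q}\|
\end{equation}
for all $H\in\mathcal K$ and $P\in V$. Then for each $w\in\R^{q+1}$ with $\|w\|\le\e$ there is $H_1\in\mathcal K$ with $m_k(H_1)=m_k(H_0)+w_k$ for $k=0,\ldots,q$.
\end{proposition}

\begin{proof}
Let $J$ be the differential of $PM$ at $H\in\mathcal K$, in the coordinates above. The right side of \eqref{eq:lift} is the support function of the compact convex set
$$\{J\xi+v:\ \|\xi\|\le\alpha,\ \|v\|\le\beta,\ v_0=\ldots=v_q=0\}.$$
So this set contains the unit cube. Thus the first $q+1$ rows of $J$ are independent, and there is $\xi$ with
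\begin{equation}\label{eq:field}
(J\xi)_k=w_k\quad(k\le q),\qquad\|\xi\|<2\alpha\e,\qquad\|J\xi\|<2\beta\e .
\end{equation}
By the independence of the rows, $\xi$ extends to a continuous vector field satisfying \eqref{eq:field} near $H$. These conditions are convex in $\xi$, so a partition of unity gives such a field on a neighborhood of the compact set $\mathcal K$.

By Peano's theorem the field has a maximal integral curve starting at $H_0$. By \eqref{eq:field}, this curve stays in $\mathcal K$ at all times in $[0,1]$ at which it is defined. Hence it is defined on $[0,1]$, and we take for $H_1$ its point at time $1$.
\end{proof}

\section{The geometry of the error set near the signal}\label{sec:local}

\begin{theorem}\label{thm:local}
Let $F\in\cP$ have its nodes in $[-1,1]$, and let $0\le q\le2d-1$. Then:
\begin{enumerate}[leftmargin=*]
\item If $\e\le c\,\omega_q$ and $\|\mu-PM(F)\|\le\e$, then $F$ is within $D$-distance $C\e/\omega_q$ of $S_q(\mu)\cap\cP$.
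\item For every $\e>0$ we have $\Delta_q(F,\e)\ge c\min(1,\e/\omega_q)$.
\item If $\e\le c\,\omega_{2d-1}$, then each $F'\in E_\e(F)$ is within $D$-distance $C\e/\omega_q$ of $S_q(F)\cap E_{C\e}(F)$.
\end{enumerate}
\end{theorem}

The lower bound rests on the following lemma.

\begin{lemma}\label{lem:two}
If $H,H'\in\cB$ have the same moments of orders less than $q$, then
$$\|PM(H')-PM(H)\|\le C\omega_qD(H,H').$$
\end{lemma}

\begin{proof}
Let $H=(b,y)$ and $H'=(b',y')$. Take $n$ attaining the minimum in the definition of $\omega_q$, and put
$$Q(t)=\prod_{n_j\ge1}(t-y_j)\prod_{n_j=2}(t-y'_j).$$
For $q\le k\le2d-1$, division with remainder gives $t^k=QU+R$ with $\deg R<q$ and $\|U\|\le C$. Hence
$$m_k(H')-m_k(H)=\sum_j\big(b'_j(QU)(y'_j)-b_j(QU)(y_j)\big).$$
The terms with $n_j=2$ vanish. If $n_j\le1$, then on the interval $|t-x_j|\le s_j/4$ we have
$$|a_j|\big(|QU|+s_j|(QU)'|\big)\le CW_j(n)\le C\omega_q .$$
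Here we used \eqref{eq:ball} and $s_j\le\rho_{ij}$. It remains to note that $|y'_j-y_j|\le Cs_jD(H,H')$ and $|b'_j-b_j|\le C|a_j|D(H,H')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:jac}, we may apply Proposition \ref{prop:lift} with $\alpha=C_0/\omega_q$ and $\beta=C_0$ whenever $\mathcal K\subset\cB$. Taking $H_0=F$ proves statement 1.

In statement 2 we may assume $\e\le\omega_q/10$, since $\Delta_q$ is nondecreasing in $\e$. Apply Proposition \ref{prop:lift} at $F$, with $\e'=\e/(2C_0)$ in place of $\e$ and $w=(0,\ldots,0,\e')$. We obtain $F'\in E_\e(F)$ with $D(F,F')\le1/10$. Let $F''\in S_q(F)$. Either $D(F',F'')>1/10$, or $F''\in\cB$, and then Lemma \ref{lem:two} gives $\e'\le C\omega_qD(F',F'')$.

For statement 3, note that $PM$ is injective on $\cP$. Indeed, a signed measure with at most $2d$ atoms which annihilates $V$ is zero. So statement 1, with $q=2d-1$ and $\mu=PM(F')$, gives $D(F,F')\le1/10$ if $c$ is small. Now apply Proposition \ref{prop:lift} with $H_0=F'$ and $w_k=m_k(F)-m_k(F')$. By \eqref{eq:mono} we have $\mathcal K\subset\cB$ for small $c$.
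\end{proof}

\section{The geometry of the entire error set}\label{sec:global}

For $a^0\in(\R\setminus\{0\})^d$ consider the box of amplitudes
$$B(a^0)=\{a:\ 1\le a_j/a^0_j\le2,\ j=1,\ldots,d\}.$$
The signs and the sizes of the $a_j^0$ are arbitrary.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $d$, with the following property. Let $-1\le x_1<\ldots<x_d\le1$, let $B=B(a^0)$ be any box, and let $0<\lambda<1$. Then there is a set $Z\subset B$ with $\operatorname{vol}Z\le\lambda\operatorname{vol}B$, such that for all $F=(a,x)$ with $a\in B\setminus Z$, all $0\le q\le2d-1$, and all $0<\e\le c\lambda\omega_q(F)$:
\begin{enumerate}[leftmargin=*]
\item For each $F'\in\hE_\e(F)$ and each $\mu$ with $\|\mu-PM(F)\|\le\e$, there is $F''\in S_q(\mu)\cap\hE_{C\e}(F)$ with
$$D(F',F'')\le\frac{C\e}{\lambda\,\omega_q(F)}.$$
\item We have
$$\frac{c\,\e}{\omega_q(F)}\le\Delta_q(F,\e)\le\frac{C\e}{\lambda\,\omega_q(F)}.$$
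\end{enumerate}
The set $Z$ does not change when the nodes are shifted or rescaled.
\end{theorem}

\begin{theorem}\label{thm:pos}
Let $F=F_1+\ldots+F_p\in\cP$ have its nodes in $[-1,1]$, and let $0<\eta\le1$. Assume that each $F_s$ is either a single spike, or an $(h_s,\kappa_s,\eta,m,M)$-regular cluster with amplitudes of one sign. Assume also that the intervals spanned by the nodes of different $F_s$ are at least $\eta$ apart. Then, for all $q$ and all $0<\e\le c\,\omega_q(F)$, statements 1 and 2 of Theorem \ref{thm:main} hold with $\lambda=1$. Here $c$ and $C$ depend only on $d,\eta,m,M$.
\end{theorem}

In the setting of \cite{AGY,BGSY} these theorems read as follows.

\begin{corollary}\label{cor:model}
\mbox{}
\begin{enumerate}[leftmargin=*]
\item Let $F$ be a positive $(h,\kappa,\eta,m,M)$-regular cluster and let $\e\le ch^q$. Then each $F'=(a',x')\in E_\e(F)$ is within $C\max(1,\|a'\|)\,\e h^{-q}$ of $S_q(F)$ in the model norm. For positive $F'$ the bound is $C\e h^{-q}$. Here $c,C$ depend only on $d,\eta,m,M$.
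\item Fix the nodes of a model signal, and let $F$ be its rescaling to size $h$. For all positive amplitudes, and for almost all real amplitudes, we have $\Delta_q(F,Kh^{q+1})\asymp h$ as $h\to0$, for every $q$ and $K>0$. The implied constants depend on $K$ and on the model signal.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement 1 follows from Theorem \ref{thm:pos} and \eqref{eq:model}. For positive $F'$ we have $\|a'\|\le m_0(F')\le dM+\e$. Statement 2 follows from the two theorems: $\omega_q$ is a constant multiple of $h^q$, the set $Z$ does not depend on $h$, and $\lambda$ is arbitrary.
\end{proof}

\subsection{Stable signals}

We reduce both theorems to one inequality. For $P\in V$ and $H=(b,y)\in\hP$ put
$$P^\sharp=|P|+r_0|P'|,\qquad
\Gamma_H(P)=\sum_{|y_j|\le2}|b_j|P^\sharp(y_j)+\|P\|\,\|PM(H)-PM(F)\|.$$

\begin{definition}
The signal $F$ is $\gamma$-stable if $\gamma N_F(P)\le\Gamma_H(P)$ for all $P\in V$ and $H\in\hP$.
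\end{definition}

\begin{proposition}\label{prop:stable}
If $F$ is $\gamma$-stable, $0<\gamma\le1$, then for all $q$ and all $0<\e\le c\gamma\omega_q$, statements 1 and 2 of Theorem \ref{thm:main} hold with $\lambda=\gamma$.
\end{proposition}

\begin{proof}
We first have to pass from the weight $r_0$ in $\Gamma_H$ to the smaller weight $r$ in $N_H$. Let $0\ne P\in V$. Let $R$ be the maximum of $2h$ and of the numbers $|z-\kappa|$, where $z$ runs over the roots of $P$ with $|z|\le4$. We claim that
\begin{gather}
P^\sharp\le C\frac Rh\big(|P|+r|P'|\big)\quad\text{on }[-2,2],\label{eq:loss}\\
\|P\|\le C\Big(\frac hR\,\frac{N_F(P)}{\omega_q}+\|P_{>q}\|\Big).\label{eq:gain}
\end{gather}

Let $t\in[-2,2]$, and note that $r_0(t)\le|t-\kappa|+h$. If $|t-\kappa|\le2R$, then $r_0(t)\le3R$, and so $r_0(t)\le\frac{3R}{2h}r(t)$. Otherwise all the roots of $P$ are at distance at least $|t-\kappa|/2$ from $t$, and so $r_0(t)|P'(t)|\le C|P(t)|$. This proves \eqref{eq:loss}.

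If $R=2h$, then \eqref{eq:gain} is Proposition \ref{prop:jac}. Otherwise $P=(t-z)P_1$, with $|z|\le4$ and $|z-\kappa|=R>2h$. We have $\|P\|\le5\|P_1\|$. Long division shows that the coefficients of $P_1$ of orders at least $q$ are bounded by $C\|P_{>q}\|$. This settles the case $q=0$. Further, $|x_j-z|\ge R/2$ and $s_j\le R$, so $N_F(P_1)\le CN_F(P)/R$. For $q\ge1$ we obtain \eqref{eq:gain} by applying Proposition \ref{prop:jac} to $P_1$, with $q-1$ in place of $q$, and using \eqref{eq:mono}.

By stability and \eqref{eq:loss},
$$\gamma\frac hRN_F(P)\le CN_H(P)+\|P\|\,\|PM(H)-PM(F)\|.$$
Substituting this into \eqref{eq:gain}, we find $C_1=C_1(d)\ge1$ with
$$\|P\|\le C_1\Big(\frac{N_H(P)+\|P\|\,\|PM(H)-PM(F)\|}{\gamma\omega_q}+\|P_{>q}\|\Big).$$
Hence \eqref{eq:lift} holds, with $\alpha=2C_1/(\gamma\omega_q)$ and $\beta=2C_1$, at every $H\in\hP$ such that
\begin{equation}\label{eq:range}
\|PM(H)-PM(F)\|\le\gamma\omega_q/(2C_1).
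\end{equation}

Now use Proposition \ref{prop:lift} with $H_0=F'$, $w_k=\mu_k-m_k(F')$, and $2\e$ in place of $\e$. The set $\mathcal K$ lies in $\hE_{(1+8C_1)\e}(F)$, so \eqref{eq:range} holds on it when $c$ is small. This gives statement 1. Statement 2 follows from it and from Theorem \ref{thm:local}.
\end{proof}

\subsection{Moving the roots of a polynomial}

To prove stability we must bound $\Gamma_H(P)$ from below, knowing only the moments of $H$. We do this by placing a polynomial under $P^\sharp$. Define
$$\theta_F(P)=\sup\{\ip FT:\ T\in V,\ |T|\le P^\sharp\text{ on }\R\},\qquad A_F(P)=\max_j|a_jP(x_j)|.$$
Both quantities are invariant under an affine change of the variable applied to $F$ and $P$ together. Since $r_0\le2$ on $[-1,1]$, each admissible $T$ satisfies $\|T\|\le C\|P\|$.

The polynomials $T=\pm P$ are admissible. Others arise from infinitesimal motions of the roots of $P$.

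\begin{lemma}\label{lem:roots}
Let $0\ne P\in V$ have the complex roots $z_1,\ldots,z_n$, listed with multiplicity. Let $v_1,\ldots,v_n\in\mathbb C$ satisfy
$$|v_i-v_l|\le K|z_i-z_l|,\qquad|v_i|\le Kr_0(z_i).$$
Then the polynomial $T_v=\sum_iv_iP/(t-z_i)$ satisfies $|T_v|\le6dKP^\sharp$ on $\R$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$ and, by continuity, $P(t)\ne0$. Let $z_l$ be a root nearest to $t$. Then
$$T_v(t)=v_lP'(t)+P(t)\sum_i\frac{v_i-v_l}{t-z_i}.$$
Since $|z_i-z_l|\le2|t-z_i|$, the sum has modulus at most $2nK$. Also $|v_l|\le K(r_0(t)+|t-z_l|)$, and $|t-z_l||P'(t)|\le n|P(t)|$.
\end{proof}

\begin{lemma}\label{lem:red}
For all $P\in V$ and $H\in\hP$,
$$\theta_F(P)\le C\,\Gamma_H(P),\qquad N_F(P)\le C\big(\theta_F(P)+A_F(P)\big).$$
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For an admissible $T$, Lemma \ref{lem:smooth} of the Appendix gives
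$$\ip FT=\ip F{\chi T}\le\ip H{\chi T}+C\|T\|\,\|PM(H)-PM(F)\|\le C\,\Gamma_H(P).$$

For the second inequality let $P\ne0$, fix $j$, and put $\psi(z)=\max(0,s_j-|z-x_j|)$. This function is $1$-Lipschitz, does not exceed $r_0$, and vanishes at all the nodes except $x_j$. Take $v_i=\psi(z_i)$. Then $T_v$ is real, and $|\ip F{T_v}|\le6d\,\theta_F(P)$ by Lemma \ref{lem:roots}. On $\R$ we have
$$|T_v-\psi P'|=\Big|P\sum_i\frac{\psi(z_i)-\psi(t)}{t-z_i}\Big|\le2d|P|.$$
Therefore $|a_j|s_j|P'(x_j)|=|\ip F{\psi P'}|\le6d\,\theta_F(P)+2d^2A_F(P)$.
\end{proof}

\subsection{The case of arbitrary nodes}

We use the following standard facts on semialgebraic sets (see \cite[Chapters 2, 3 and 6]{vdD}). A set defined by a first-order formula in polynomial inequalities is semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection. The members of a semialgebraic family of subsets of $\R$ are unions of a uniformly bounded number of points and intervals.

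\begin{proposition}\label{prop:sard}
Fix the nodes $x$, a box $B=B(a^0)$ and $\lambda>0$. Let $Z(\lambda)$ be the set of $a\in B$ such that $F=(a,x)$ satisfies $\theta_F(P)<\lambda A_F(P)$ for some $P\in V$. Then $\operatorname{vol}Z(\lambda)\le C\lambda\operatorname{vol}B$.
\end{proposition}

\begin{proof}
Let $Z_j$ be the set of $a\in B$ for which there is such a $P$ with $A_F(P)=|a_jP(x_j)|$. Then $Z(\lambda)=\bigcup_jZ_j$. The condition on $P$ is semialgebraic jointly in $(P,a,x,\lambda)$.

Fix all the amplitudes except $a_j=\tau a_j^0$, $1\le\tau\le2$, and denote the signal by $F_\tau$. The values of $\tau$ for which $a\in Z_j$ form at most $C$ points and intervals. By Fubini's theorem it suffices to show that each of these intervals has length $\ell\le C\lambda$.

On such an interval select a polynomial $P_\tau$ as above, normalized by $a_j^0P_\tau(x_j)=1$, together with a list of its roots $z_i(\tau)$. We make the selection semialgebraically in $\tau$ and in all the parameters. Then all the functions below belong to a semialgebraic family which depends only on $d$. We have
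$$P_\tau(t)=\frac1{a_j^0}\prod_i\frac{t-z_i(\tau)}{x_j-z_i(\tau)},\qquad\theta_{F_\tau}(P_\tau)<\lambda\tau\le2\lambda .$$
In particular, the function $g(\tau)=\ip{F_\tau}{P_\tau}$ satisfies $|g|\le2\lambda$.

Pass to a subinterval of length at least $c\ell$ on which the degree of $P_\tau$ is constant. Apply Lemma \ref{lem:log} of the Appendix to $g$, and to the real and imaginary parts of all the differences $z_i-z_l$ and $z_i-x_k$. We obtain a point $\tau$ at which, with $K=C/\ell$,
$$|\dot g|\le2\lambda K,\qquad|\dot z_i-\dot z_l|\le K|z_i-z_l|,\qquad|\dot z_i|\le K\min_k|z_i-x_k| .$$
Here the dot denotes the derivative in $\tau$. At this point
$$\dot P_\tau=P_\tau\sum_i\frac{\dot z_i}{x_j-z_i}-\sum_i\dot z_i\,\frac{P_\tau}{t-z_i}.$$
This is a real polynomial, and $|\dot P_\tau|\le8dKP_\tau^\sharp$ by Lemma \ref{lem:roots}. By the definition of $\theta$ we get $|\ip{F_\tau}{\dot P_\tau}|\le16d\lambda K$. On the other hand,
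$$\dot g=a_j^0P_\tau(x_j)+\ip{F_\tau}{\dot P_\tau}=1+\ip{F_\tau}{\dot P_\tau}.$$
Hence $1\le(2+16d)\lambda K$, that is, $\ell\le C\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Z=Z(c\lambda)$, with $c$ so small that $\operatorname{vol}Z\le\lambda\operatorname{vol}B$. This set is invariant under shifts and rescalings of the nodes. For $a\in B\setminus Z$ we have $c\lambda A_F\le\theta_F$ on $V$, so Lemma \ref{lem:red} gives
$$N_F(P)\le\frac C\lambda\,\theta_F(P)\le\frac C\lambda\,\Gamma_H(P).$$
Thus $F$ is $c\lambda$-stable, and Proposition \ref{prop:stable} applies.
\end{proof}

\subsection{The case of clusters of constant sign}

In this subsection the constants depend on $d,\eta,m,M$.

\begin{lemma}\label{lem:pos}
Let $G$ be an $(h,\kappa,\eta,m,M)$-regular cluster with at least $2$ and at most $d$ nodes, and with amplitudes of one sign. Then $\theta_G(P)\ge cA_G(P)$ for all $P\in V$. Here $\theta_G$ is formed with the function $r_0$ of $G$.
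\end{lemma}

\begin{proof}
By affine invariance we may assume $h=1$ and $\kappa=0$. Then $r_0\ge\eta/2$ on $\mathbb C$. Let $A_G(P)>0$ be attained at the node $y$, and let $\varrho$ be the distance from $y$ to the roots of $P$.

\emph{Case 1: $\varrho\le\eta/(16d^2)$.} Put $\phi(u)=\min(1,\max(0,2-u))$ and
$$v_i=(y-z_i)\,\phi(|y-z_i|/\varrho).$$
The polynomial $T_v$ is real, and Lemma \ref{lem:roots} applies with $K=2$. We have $T_v(y)/P(y)=\sum_i\phi(|y-z_i|/\varrho)\ge1$. At every other node $|T_v|\le(8d\varrho/\eta)|P|$. So $|\ip G{T_v}|\ge A_G(P)/2$, as required.

\emph{Case 2: $\varrho>\eta/(16d^2)$, or $P$ is constant.} Factoring $P$ shows that $|P|\le C|P(y)|$ on $[-1,1]$, so $|P(y)|\ge c\|P\|$. If the lemma fails in this case, there are $G_\nu$ and $P_\nu$ with $\|P_\nu\|=1$ and $\theta_{G_\nu}(P_\nu)\to0$. Passing to a subsequence, we may assume that $G_\nu\to G_\infty$ and $P_\nu\to P_\infty$. The polynomial $P_\infty$ is nonzero at some node of $G_\infty$.

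Let $\zeta_1,\ldots,\zeta_l$ be the distinct real roots of $P_\infty$ of odd multiplicity, and let $k_1,\ldots,k_l$ be their multiplicities. The polynomial $T=P_\infty/\prod_i(t-\zeta_i)$ does not change sign on $\R$, and is nonzero at some node of $G_\infty$. The amplitudes of $G_\infty$ have one sign, so $\ip{G_\infty}T\ne0$.

If $l=0$, put $T_\nu=P_\nu$. Otherwise write $1/\prod_i(t-\zeta_i)=\sum_ic_i/(t-\zeta_i)$. Assign the velocity $c_i/k_i$ to each of the $k_i$ roots of $P_\nu$ which tend to $\zeta_i$, and the velocity $0$ to the remaining roots. Let $T_\nu$ be the corresponding real polynomial $T_v$. Roots with different velocities stay apart, so Lemma \ref{lem:roots} applies with $K$ independent of large $\nu$.

In both cases $T_\nu\to T$, while $|\ip{G_\nu}{T_\nu}|$ is bounded by a fixed multiple of $\theta_{G_\nu}(P_\nu)$. This contradicts $\ip{G_\infty}T\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
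Let $P\in V$, and let $A_F(P)$ be attained at a node of $F_s$. Take a smooth function $0\le\chi\le1$, equal to $1$ on the interval spanned by the nodes of $F_s$ and supported in its $\eta/2$-neighborhood. We choose it with derivatives up to order $2d$ bounded by $C$.

If $F_s$ is a single spike, let $T=\pm P$. Otherwise take $T$ admissible for $\theta_{F_s}(P)$, as provided by Lemma \ref{lem:pos}. In the latter case the function $r_{0,s}$ of $F_s$ satisfies $r_0\ge\min(\eta/2,r_{0,s})\ge c\,r_{0,s}$ on the support of $\chi$. In both cases we obtain
$$\ip F{\chi T}=\ip{F_s}T\ge cA_F(P),\qquad|\chi T|\le CP^\sharp,\qquad\|T\|\le C\|P\|.$$
Lemma \ref{lem:smooth} now gives $A_F(P)\le C\,\Gamma_H(P)$ for all $H\in\hP$. By Lemma \ref{lem:red} the signal $F$ is $c$-stable, and Proposition \ref{prop:stable} applies.
\end{proof}

\section{Exceptional signals}\label{sec:ex}

For $G\in\cP$ and small $u>0$, let $G^u$ be obtained from $G$ by multiplying the nodes by $u$. Then $\omega_q(G^u)=u^q\omega_q(G)$. The inverse rescaling carries the metric $D$ and the Prony varieties of $G^u$ to those of $G$. It carries $E_\e(G^u)$ to
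\begin{equation}\label{eq:scaled}
\{H\in\cP:\ |m_k(H)-m_k(G)|\le\e u^{-k},\ 0\le k\le2d-1\}.
\end{equation}

\begin{theorem}\label{thm:ex}
Let $d\ge3$.
\begin{enumerate}[leftmargin=*]
\item There is $G\in\cP$ such that $\Delta_q(G^u,2u^{2d-1})\ge c$ for all $0<u\le1$ and all $d+1\le q\le2d-2$. The same holds in the model norm, even if only the nodes are compared.
\item Let $0\le q\le d$. There is $G_*\in\cP$ with the following property. For each $\Lambda>0$ there are signals $G$ arbitrarily close to $G_*$ such that, for some $K>0$, all small $u$, and $\e=Ku^{2d-1}$,
\begin{equation}\label{eq:bad}
\Delta_q(G^u,\e)\ge\Lambda\,\e/\omega_q(G^u).
\end{equation}
\item Let $d=5$ and $q=7$. For each $\Lambda>0$ there is $G\in\cP$ with amplitudes in $[1/8,2]$ such that \eqref{eq:bad} holds for some $K>0$, all small $u$, and $\e=Ku^8$.
\end{enumerate}
\end{theorem}

Consider a bound $\Delta_q\le C\e h^{-q}$ for all regular clusters, with $d\ge3$, $q\le2d-2$ and $C=C(d,\eta,m,M)$. By statements 1 and 2, it cannot hold in any range $\e\le\varphi(h)$ with $\varphi(h)/h^{2d-1}\to\infty$ as $h\to0$. Statement 3 shows that positivity alone does not suffice in Theorem \ref{thm:pos}.

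\begin{lemma}\label{lem:ex}
Let $G,H\in\cP$ have the same moments up to order $p$, where $q\le p\le2d-2$. Let $P$ be monic of degree $q$. If $\omega_q(G)>\Lambda N_H(P)$, where $N_H$ is formed with the function $r$ of $G$, then \eqref{eq:bad} holds for some $K>0$, all small $u$, and $\e=Ku^{p+1}$.
\end{lemma}

\begin{proof}
Take $K>\|PM(H)-PM(G)\|$ and put $\sigma=\e u^{-q}$, which tends to $0$ with $u$. The mapping $PM$ is a local diffeomorphism on $\cP$. So there are $H_\sigma\to H$ whose moments agree with those of $H$, except that $m_q$ is increased by $\sigma$. They lie in the set \eqref{eq:scaled}.

Since $H\in S_q(G)$, a point $H'_\sigma$ of $S_q(G)$ nearest to $H_\sigma$ also tends to $H$. By the mean value theorem,
$$\sigma=\ip{H_\sigma}P-\ip{H'_\sigma}P\le\big(N_H(P)+o(1)\big)D(H_\sigma,H'_\sigma).$$
Finally, $\e/\omega_q(G^u)=\sigma/\omega_q(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
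Put $\xi_j=j/d$ and $Q=\prod_j(t-\xi_j)$. For $0\le l\le d$ let $G_l$ have the nodes $\xi_j$ and the amplitudes $1/(\xi_j^lQ'(\xi_j))$. By the residue theorem, its moments $m_k$ satisfy
$$m_l=\ldots=m_{l+d-2}=0,\qquad m_{l+d-1}=1,\qquad m_{l-1}=-1/Q(0)\ne0\quad(l\ge1).$$

For small $\tau>0$ define a signal $H_{l,\tau}$ with two groups of nodes. The nodes $\tau\xi_j$, $j\le l$, carry the amplitudes which reproduce $m_0,\ldots,m_{l-1}$. The nodes $\xi_j/\tau$, $j>l$, carry the amplitudes which reproduce $m_{l+d-1},\ldots,m_{2d-2}$.

We solve these two Vandermonde systems by Lagrange interpolation. As $\tau\to0$, the amplitudes of the first group are asymptotic to nonzero multiples of $\tau^{1-l}$, and those of the second group to nonzero multiples of $\tau^{l+d-1}$. Thus $H_{l,\tau}\in\cP$. The first group contributes $O(\tau)$ to the moments of orders at least $l$. The second contributes $O(\tau)$ to the moments of orders at most $l+d-2$. Hence
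\begin{equation}\label{eq:conv}
m_k(H_{l,\tau})\to m_k(G_l),\qquad0\le k\le2d-2 .
\end{equation}

\emph{Statement 1.} Take $G=G_d$. We have $m_{2d-1}(G)=1$ and $m_{2d-1}(H_{d,\tau})\to0$. So for $\e=2u^{2d-1}$ and all small $\tau$, the signal $H_{d,\tau}$ lies in the set \eqref{eq:scaled}. All its nodes tend to $0$. It therefore suffices to show that each $(b,y)\in S_{d+1}(G)$ has $\|y\|\ge c$.

Assume $\|y\|\le1$, and let $\sigma_i$ be the elementary symmetric functions of $y$. The polynomials $Y=\prod_j(t-y_j)$ and $tY$ vanish at all the $y_j$ and have degree at most $d+1$. Hence $\ip GY=\ip G{tY}=0$. Since $m_d=m_{d+1}=0$, these equations read
$$\sigma_1m_{d-1}=\sigma_2m_{d-2}-\ldots,\qquad\sigma_2m_{d-1}=\sigma_3m_{d-2}-\ldots\,.$$
Thus $|\sigma_1|\le C\|y\|^2$ and $|\sigma_2|\le C\|y\|^3$. The nodes are real, so
$$\|y\|^2\le\sum_jy_j^2=\sigma_1^2-2\sigma_2\le C\|y\|^3.$$
The case $y=0$ is excluded by $m_{d-1}\ne0$. Hence $\|y\|\ge c$.

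\emph{Statement 2.} Take $l=\max(q-1,0)$ and $G_*=G_l$. By \eqref{eq:conv} and the inverse function theorem, there are signals $G=G(\tau)\to G_*$ with the same moments as $H_{l,\tau}$ up to order $2d-2$. For them $\omega_q(G)\ge c$ and $r\le2$. The first group of nodes is present only for $q\ge2$, and it contributes $O(\tau^{1-l}\tau^{q-1})=O(\tau)$ to $N_{H_{l,\tau}}(t^q)$. The second group contributes $O(\tau^{l+d-1-q})=O(\tau^{d-2})$. So Lemma \ref{lem:ex} applies for small $\tau$, with $p=2d-2$ and $P=t^q$.

\emph{Statement 3.} For small $s>0$ let $H_0$ have the four nodes $\pm s,\pm1$, each with amplitude $1/2$. Put
$$y_\pm=\frac{1+s^4\pm s(1-s^2)}{1+s^2},\qquad b_\pm=\frac{1+s^2}{4y_\pm}.$$
Let $G$ have amplitude $b_+$ at both points $\pm\sqrt{y_+}$, amplitude $b_-$ at both points $\pm\sqrt{y_-}$, and amplitude $2-2b_+-2b_-$ at the origin. As $s\to0$ these amplitudes tend to $1/4$, $1/4$ and $1$.

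The masses $(1+s^2)/2$ at $y_+$ and $y_-$ have the same total, mean and variance as the masses $s^2$ at $s^2$ and $1$ at $1$. Thus $G$ and $H_0$ have the same moments of orders $2$, $4$ and $6$. Their total masses agree, and their odd moments vanish. So their moments agree up to order $7$. The signal $G$ consists of two pairs of size $\asymp s$ and one isolated node, so $\omega_7(G)\asymp s^2$ by \eqref{eq:list}.

Let
$$P=(t^2-1)^2(t^3-\beta t),\qquad\beta=\frac{3s^2-7s^4}{1-5s^2}.$$
Then $P'$ vanishes at all four nodes of $H_0$, while $P(\pm1)=0$ and $|P(\pm s)|\le Cs^3$. Add to $H_0$ a fifth node $1/2$ with a very small amplitude. By the inverse function theorem for signals with four nodes, we can restore the moments up to order $7$ by a small change of the original four spikes. This gives $H\in\cP$ with $N_H(P)\le Cs^3$. Lemma \ref{lem:ex} applies for small $s$, with $p=q=7$.
\end{proof}

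\begin{remark}
The dependence on $\lambda$ in Theorem \ref{thm:main} is optimal, already for $q=0$. Take $a^0=(1-d,1,\ldots,1)$ and nodes in $[-h,h]$, with $h\ll\lambda$. The amplitudes with $0<m_0(F)\le\lambda$ fill a fraction at least $c\lambda$ of $B(a^0)$. For such $F$ and $Ch\le\e\le1$, the error set contains the signal with the same nodes and all amplitudes equal to $(m_0(F)+\e)/d$. Its distance from $S_0(F)$ is at least $\log(1+\e/\lambda)$. If in addition $\e\ge2\lambda$, the error set contains a negative signal, and its distance from $S_0(F)$ is infinite.
\end{remark}

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{lem:smooth}
Let $f$ be a smooth function supported in $[-2,2]$. For all $H,H'\in\hP$,
$$|\ip Hf-\ip{H'}f|\le C\|f\|_{C^{2d}}\,\|PM(H)-PM(H')\|.$$
\end{lemma}

\begin{proof}
Let $Y$ be the set of all the nodes of $H$ and $H'$. It has at most $2d$ points. Put $L(t)=\prod(1-t/y)$, where the product is over $y\in Y$ with $|y|>3$. Then $\|L\|\le C$, and $|L|\ge3^{-2d}$ on $[-2,2]$. So $g=f/L$, extended by zero, satisfies $\|g\|_{C^{2d}}\le C\|f\|_{C^{2d}}$.

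Let $R$ be the Lagrange interpolant of $g$ on $Y\cap[-3,3]$, with $R=0$ if this set is empty. Newton's formula gives $\|R\|\le C\|g\|_{C^{2d}}$. The polynomial $LR$ belongs to $V$, agrees with $f$ on $Y$, and has norm at most $C\|f\|_{C^{2d}}$.
\end{proof}

The second lemma is a version of a well-known property of algebraic functions.

\begin{lemma}\label{lem:log}
Let $f_1,\ldots,f_n$ be real functions on an interval of length $\ell$, taken from a fixed semialgebraic family. Then there is a point at which they are all differentiable and satisfy $|f_i'|\le C|f_i|/\ell$. Here $C$ depends only on $n$ and on the family.
\end{lemma}

\begin{proof}
All the constants below depend only on $n$ and on the family. There is a subinterval of length at least $c\ell$ on which each $f_i$ is $C^1$, monotone, and either identically zero or nowhere zero. We discard the zero functions.

The graph of $f_i$ has empty interior, and is described by boundedly many polynomials of bounded degree. So $f_i$ satisfies a nontrivial polynomial equation
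$$\sum_kp_{ik}(\tau)f_i(\tau)^k=0$$
of bounded degree. Choose a further subinterval $I$, of length at least $c\ell$, whose distance from the complex roots of all the nonzero $p_{ik}$ is at least its length. On $I$ each nonzero $|p_{ik}|$ varies by a bounded factor.

At each point of $I$ the two largest terms of the equation are nonzero and comparable. Hence $\log|f_i(\tau)|$ lies within a bounded distance of one of the boundedly many numbers
$$\frac1{l-k}\log\Big|\frac{p_{ik}(\tau_0)}{p_{il}(\tau_0)}\Big|,\qquad k\ne l,\quad p_{ik}p_{il}\not\equiv0,$$
where $\tau_0\in I$ is fixed. The range of $\log|f_i|$ on $I$ is an interval, so it has bounded length. By monotonicity, $\int_I|f_i'/f_i|\le C$. Summing over $i$, we find a point of $I$ at which $\sum_i|f_i'/f_i|\le C/\ell$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AGY}
A.~Akinshin, G.~Goldman, and Y.~Yomdin.
Geometry of error amplification in solving the Prony system with near-colliding nodes.
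\emph{Math. Comp.}, 90:267--302, 2021. arXiv:1701.04058.

\bibitem{BDGY}
D.~Batenkov, B.~Diederichs, G.~Goldman, and Y.~Yomdin.
The spectral properties of Vandermonde matrices with clustered nodes.
\emph{Linear Algebra Appl.}, 609:37--72, 2021.

\bibitem{BGSY}
D.~Batenkov, G.~Goldman, Y.~Salman, and Y.~Yomdin.
Algebraic geometry of error amplification: the Prony leaves.
arXiv:1702.05338, 2017.

\bibitem{BGY}
D.~Batenkov, G.~Goldman, and Y.~Yomdin.
Super-resolution of near-colliding point sources.
\emph{Inf. Inference}, 10(2):515--572, 2021.

\bibitem{vdD}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem{GSY}
G.~Goldman, Y.~Salman, and Y.~Yomdin.
Geometry and singularities of Prony varieties.
arXiv:1806.02204, 2018.

\bibitem{KDB}
R.~Katz, N.~Diab, and D.~Batenkov.
On the accuracy of Prony's method for recovery of exponential sums with closely spaced exponents.
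arXiv:2302.05883, 2023.

\bibitem{KOS}
K.~Kurdyka, P.~Orro, and S.~Simon.
Semialgebraic Sard theorem for generalized critical values.
\emph{J. Differential Geom.}, 56:67--92, 2000.

\bibitem{Rab}
P.~J. Rabier.
Ehresmann fibrations and Palais--Smale conditions for morphisms of Finsler manifolds.
\emph{Ann. of Math.}, 146:647--691, 1997.

\bibitem{Yom}
Y.~Yomdin.
The geometry of critical and near-critical values of differentiable mappings.
\emph{Math. Ann.}, 264:495--515, 1983.

\end{thebibliography}

\end{document}
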